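\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\IIm}{Im}
\DeclareMathOperator{\RRe}{Re}

\title[Nonvanishing solutions of the B\'ezout equation]{Nonvanishing solutions of the
B\'ezout equation for regular functions of a quaternionic variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, if $f_1,\ldots,f_n$ are slice regular functions without common zeroes, the
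equation $f_1*h_1+\cdots+f_n*h_n=1$ has a solution in which none of the $h_j$ vanishes
anywhere. The complex analogue is false. We also determine all the right-hand sides for which
such a solution exists. On the unit ball, under the corona condition with constant $\delta$, all
the $h_j$ can be taken bounded and bounded away from zero, and the best bound is doubly
exponential in a power of $1/\delta$.
\end{abstract}
\maketitle

\section{Introduction}

Slice regular functions of a quaternionic variable (regular functions, for short) were defined
by Gentili and Struppa \cite{GS}, and our general reference is \cite{book}. On a symmetric slice
domain they form a noncommutative ring under the $*$-product, whose units are the functions
without zeroes. Gentili, Sarfatti and Struppa \cite{GSS} proved that, when $f_1,\ldots,f_n$ have
no common zeroes, the equation
\begin{equation}\label{bezout}
f_1*h_1+\cdots+f_n*h_n=1
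\end{equation}
has a regular solution, just as it does for holomorphic functions.

The subject of this paper is a stronger property, which holomorphic functions do not have:
\emph{all the $h_j$ in \eqref{bezout} can be taken to be units}. In the complex case, if
$z^2h_1+(z-\eps)h_2=1$ with $h_1,h_2$ nonvanishing, then $z^2h_1$ takes the value $0$ twice and
the value $1$ once. This is impossible in the plane by Picard's theorem. For small $\eps$ it is
impossible in the unit disc as well, by a theorem of Goldberg (see \cite{Er}, and \cite{MR} for
the algebraic point of view).

We prove the property on every symmetric slice domain, with no additional hypothesis. More
generally, a function $g$ is a combination of $f_1,\ldots,f_n$ with nonvanishing coefficients if
and only if each of $g,f_1,\ldots,f_n$ lies in the right ideal generated by the others. Both
facts follow from Theorem \ref{main}, a statement on linear systems whose rank hypothesis cannot
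be weakened.

We then turn to bounded functions on the unit ball. If $\delta^2\le\sum|f_j|^2\le1$ and
$\delta\le 1/2$, we solve \eqref{bezout} with $K^{-1}\le|h_j|\le K$ for all $j$, where
$K=\exp\exp(\delta^{-C})$ and $C$ depends only on $n$ (Theorem \ref{bounded}). Two exponentials
are necessary: for $n\ge2$ and small $\delta$ one may need $K\ge\exp\exp(\delta^{-1/13})$
(Theorem \ref{lower}). We do not determine the best power of $\delta$. In particular both rings
have Bass stable rank one, a property which asks for a single invertible coefficient when $n=2$.
For $H^\infty$ of the disc that property is Treil's theorem \cite{Tr}, and for its real symmetric
subalgebra it fails \cite{MW}, \cite{Wi}.

Concerning the work that followed \cite{GSS}, the corona theorem on the quaternionic ball is due
to Colombo, Pozzi, Sabadini and Wick \cite{CPSW1}, \cite{CPSW2}. Lin, Lu and Zu \cite{LLZ}
obtained bounds independent of the number of generators. Octonions are treated in \cite{Xu},
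Wolff's ideal problem in \cite{XYY}, and Cousin and interpolation problems in \cite{PV},
\cite{BW2}. These results do not provide invertible coefficients in \eqref{bezout}. The closest
precedent for the phenomenon studied here is the discovery by Bisi and Winkelmann \cite{BW1}
that a nonconstant entire regular function can omit any three values; see also \cite{RZ}.

\section{Preliminary Results}

Let $\mathbb S=\{q\in\HH: q^2=-1\}$. Throughout, $\Omega\subseteq\HH$ is a \emph{symmetric slice
domain}: a domain that meets $\rr$, is a union of sets $x+y\mathbb S$, and has connected slices
$\Omega_I=\Omega\cap(\rr+\rr I)$. A function on $\Omega$ is \emph{regular} if, for every
$I\in\mathbb S$, its restriction to $\Omega_I$ is $C^1$ and is annihilated by
$\partial_x+I\partial_y$. We write $\RR$ for the ring of regular functions.

Fix orthogonal $I,J\in\mathbb S$, identify $\rr+\rr I$ with $\C$, and put $D=\Omega_I$. Let $\OO$
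be the ring of holomorphic functions on $D$, let $\hat F(z)=\overline{F(\bar z)}$, and let
$\OO_\rr=\{F\in\OO:\hat F=F\}$. By the Splitting and Extension Lemmas \cite{book}, regular
functions $f$ correspond bijectively to pairs $F,G\in\OO$ through $f|_D=F+GJ$. The map
\[
f\longmapsto M_f=\begin{pmatrix}F&G\\-\hat G&\hat F\end{pmatrix}
\]
turns the $*$-product into the matrix product. This representation is used in \cite{ACKS},
\cite{CPSW2}, \cite{LLZ}. Its image consists of the holomorphic matrices fixed by the involution
\[
\begin{pmatrix}a&b\\c&d\end{pmatrix}^{\sharp}
=\begin{pmatrix}\hat d&-\hat c\\-\hat b&\hat a\end{pmatrix}.
\]
We call such matrices \emph{quaternionic}. At a real point, $\det M_f(x)=|f(x)|^2$.

If $v=(v_1,v_2)$ is a unit row vector and $c=v_1+v_2J$, then $vM_f$ is the first row of
$M_{c*f}$, and $(c*f)(z)=cf(c^{-1}zc)$. Thus, as in \cite{LLZ},
\begin{equation}\label{row}
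|vM_f(z)|=|f(c^{-1}zc)|.
\end{equation}
The points $c^{-1}zc$ fill $\Omega$. Hence $f$ is nonvanishing if and only if $\det M_f$ is, that
is, if and only if $f$ is a unit of $\RR$. Likewise, $K^{-1}\le|f|\le K$ on $\Omega$ if and only
if $\|M_f^{\pm1}\|\le K$ on $D$.

In proofs we identify $f$ with $M_f$ and omit the symbol $*$. The meromorphic quaternionic
matrices form a division ring $\KK$, since their determinant equals $|F|^2+|G|^2$ on $D\cap\rr$.
Ranks of matrices with entries in $\RR$ are taken over $\KK$.

\begin{theorem}[\cite{GSS}]\label{gss}
If $f_1,\ldots,f_n\in\RR$ have no common zeroes, then \eqref{bezout} has a solution in $\RR$.
\end{theorem}

We also need Carleman approximation on the real axis.

\begin{theorem}\label{carleman}
If $s$ and $\eps>0$ are continuous real functions on $D\cap\rr$, there is $\tilde s\in\OO_\rr$
with $|\tilde s-s|<\eps$ on $D\cap\rr$.
\end{theorem}

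This is a case of Nersesyan's theorem \cite[Ch.~IV]{Gai}, which gives such approximation on any
relatively closed set without interior whose complement in the one-point compactification of $D$
is connected and locally connected. These conditions hold for $D\cap\rr$: from a nonreal point
one can leave $D$, or go to infinity, without crossing $D\cap\rr$, both vertically and along a
shortest segment to $\partial D$. Finally one averages the approximant with its hat.

\section{Sums of two invertible functions}

Fix a closed discrete set $\Lambda\subset D$, invariant under conjugation. Let $\OO_\Lambda$ be
the ring of meromorphic functions on $D$ with poles in $\Lambda$, and $\RR_\Lambda\subset\KK$ the
ring of quaternionic matrices with entries in $\OO_\Lambda$. The units of $\RR_\Lambda$ are the
matrices whose determinant has no zeroes outside $\Lambda$.

Let $\mathcal D$ be the set of functions in $\OO_\rr$ whose zero set is exactly $\Lambda$. By the
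Weierstrass theorem, their orders can exceed arbitrarily prescribed integers. We give
$\RR_\Lambda$ the topology in which the sets $\Delta\RR$, $\Delta\in\mathcal D$, form a basis of
neighborhoods of $0$. Multiplication by a fixed element is continuous.

We will use the following classical fact. Given nonzero meromorphic germs at the points of
$\Lambda$, some unit of $\OO_\Lambda$ agrees with them up to prescribed finite orders. Indeed,
one takes a function with the right divisor and multiplies it by the exponential of a function
with suitable jets.

\begin{lemma}\label{norms}
Let $\nu=\hat\nu\in\OO_\Lambda$ be positive on $(D\cap\rr)\setminus\Lambda$, let
$\Delta\in\mathcal D$, and let $\eps>0$ be continuous on $D\cap\rr$. There is $w\in\OO_\rr$, with
$|w|<\eps$ on $D\cap\rr$, such that $\nu+\Delta w$ is a unit of $\OO_\Lambda$.
\end{lemma}

\begin{proof}
Replacing $\Delta$ by a multiple and decreasing $\eps$, we may assume that $\Delta/\nu$ vanishes
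on $\Lambda$. At a real point of $\Lambda$ the germ of $\nu$ has a square root with real
coefficients. Choose a unit $\phi$ that agrees to high order with this root at the real points of
$\Lambda$, with $\nu$ at those in the upper half plane, and with $1$ at those in the lower half
plane. Then $\nu_0=\phi\hat\phi$ is a unit, $\nu-\nu_0\in\Delta\OO_\rr$, and
$\Delta_0=\Delta/\nu_0\in\mathcal D$.

The quotient $\nu/\nu_0\in1+\Delta_0\OO_\rr$ is positive on $D\cap\rr$, so there it equals
$e^{\Delta_0s}$ with $s$ real and continuous. Take $\tilde s$ from Theorem \ref{carleman} and set
\[
w=(e^{\Delta_0\tilde s}-\nu/\nu_0)/\Delta_0\in\OO_\rr .
\]
Then $\nu+\Delta w=\nu_0e^{\Delta_0\tilde s}$ is a unit. On $D\cap\rr$ we have
$w=(e^{\Delta_0\tilde s}-e^{\Delta_0s})/\Delta_0$, so $|w|<\eps$ if the approximation is close
enough.
\end{proof}

\begin{lemma}\label{factor}
If $\Delta\in\mathcal D$ and $\beta\in1+\Delta\OO_\rr$ is positive on $D\cap\rr$, then
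$\beta=\chi\hat\chi$ for some $\chi\in1+\Delta\OO$.
\end{lemma}

\begin{proof}
The open set $U=\{\RRe\beta>0\}$ contains $\Lambda$ and $D\cap\rr$. The function
$s=\Delta^{-1}\log\beta$ is holomorphic on $U$, and $\hat s=s$. The open sets
$D^\pm=U\cup\{z\in D:\pm\IIm z>0\}$ cover $D$ and intersect in $U$. Solving the additive Cousin
problem, write $s=s_++s_-$ with $s_\pm$ holomorphic on $D^\pm$. Then $t=(s_++\hat s_-)/2$ is
holomorphic on $D^+$ and $s=t+\hat t$. Define $\chi=e^{\Delta t}$ on $D^+$ and
$\chi=\beta e^{-\Delta\hat t}$ on $D^-$. The two definitions agree on $U$, and $\chi$ has the
required properties.
\end{proof}

\begin{theorem}\label{two}
The elements $X$ such that both $X$ and $1-X$ are units are dense in $\RR_\Lambda$.
\end{theorem}

\begin{proof}
Let $X\in\RR_\Lambda$ have first row $(F,G)$. After a first approximation, $G$ is a unit of
$\OO_\Lambda$. Then
\[
\nu_1=\det X=F\hat F+G\hat G,\qquad \nu_2=\det(1-X)=1-F-\hat F+\nu_1
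\]
are at least $|G|^2>0$ on $(D\cap\rr)\setminus\Lambda$. Given $\Delta\in\mathcal D$, choose a
multiple $\Delta_1\in\mathcal D$ of $\Delta$ such that $\Delta_1/(G\hat G)$ and
$\Delta_1(F+\hat F)/(G\hat G)$ lie in $\Delta\OO_\rr$. Lemma \ref{norms} provides units
$\nu_i'=\nu_i+\Delta_1w_i$. Put $w=(w_1-w_2)/2$ and $F_1=F+\Delta_1w$. Then
\[
\beta:=\frac{\nu_1'-F_1\hat F_1}{G\hat G}
=1+\frac{\Delta_1}{G\hat G}\bigl(w_1-(F+\hat F)w-\Delta_1w^2\bigr)\in1+\Delta\OO_\rr .
\]
If $w_1,w_2$ are small enough on $D\cap\rr$, then $\beta$ is positive there. Write
$\beta=\chi\hat\chi$ as in Lemma \ref{factor}, and let $X_1$ have first row $(F_1,G\chi)$. We get
\[
\det X_1=\nu_1',\qquad \det(1-X_1)=1-F_1-\hat F_1+\nu_1'=\nu_2'.
\]
Since $F_1-F\in\Delta\OO$, $G\chi-G\in\Delta G\OO$, and $\Delta$ is arbitrary, the theorem
follows.
\end{proof}

\section{Ideals and syzygies of regular functions}

We first pass from two terms to any number.

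\begin{lemma}\label{many}
For $N\ge2$, the $N$-tuples of units with sum zero are dense in
$\{y\in\RR_\Lambda^N:y_1+\cdots+y_N=0\}$.
\end{lemma}

\begin{proof}
By Theorem \ref{two} the units are dense, which is the case $N=2$. For $N\ge3$, approximate
$(y_1+y_2,y_3,\ldots,y_N)$ by a tuple of units $(Y,Y_3,\ldots,Y_N)$ with sum zero. Approximate
$y_1Y^{-1}$ by $X$ as in Theorem \ref{two}, and take $Y_1=XY$, $Y_2=(1-X)Y$.
\end{proof}

\begin{theorem}\label{main}
Let $A=(f_{ij})$ be an $N\times m$ matrix of regular functions on a symmetric slice domain, of
rank at least $N-1$. Suppose that the entries of each row have no common zeroes. Then there are
regular functions $h_1,\ldots,h_m$ such that all the $N$ functions
\[
f_{i1}*h_1+\cdots+f_{im}*h_m,\qquad i=1,\ldots,N,
\]
are nonvanishing.
\end{theorem}

\begin{proof}
The right vector space $V=A\KK^m$ has the form $\{y:\sum c_iy_i=0\}$, with $c_i\in\KK$ possibly
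all zero. The number of nonzero $c_i$ is not one, since no row of $A$ is zero. Choose a matrix
$P$ over $\KK$ with $APy=y$ for $y\in V$. Let $\Lambda$ be the set of poles of the entries of
$P$, of the nonzero $c_i$, and of their inverses.

By Theorem \ref{gss} there are $x^i\in\RR^m$ with $(Ax^i)_i=1$. For $t\in\rr^N$ put
$x=\sum t_ix^i$ and $y=Ax$. For each $i$ and each $p\in\Lambda$, the number $\det y_i(p)$ is a
nonzero polynomial in $t$. As $\Lambda$ is countable, we can fix $t$ so that none of these
numbers vanishes.

Apply Lemma \ref{many} to the terms $c_iy_i$ with $c_i\ne0$, and the density of units to the
remaining $y_i$. We obtain $Y\in V$ whose entries are units of $\RR_\Lambda$, so close to $y$
that $P(Y-y)\in\RR^m$ and $Y=y$ at the points of $\Lambda$. Then $h=x+P(Y-y)$ is regular,
$Ah=Y$, and each $\det Y_i$ is nonzero both on and off $\Lambda$.
\end{proof}

\begin{corollary}\label{units}
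If $f_1,\ldots,f_n$ are regular functions without common zeroes on a symmetric slice domain, then
\eqref{bezout} has a solution with all the $h_j$ nonvanishing.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} to the $n\times n$ identity matrix with the additional row
$(f_1,\ldots,f_n)$. Then multiply the $h_j$ on the right by the inverse of $\sum f_jh_j$.
\end{proof}

For $n=2$, formula \eqref{row} shows that $f_1*h_1$ equals $0$ exactly at the zeroes of $f_1$,
and $1$ exactly at those of $f_2$. Thus the zeroes and the ones of a regular function can be any
two disjoint zero sets.

\begin{corollary}\label{syz}
Let $g,f_1,\ldots,f_n\in\RR$. There are nonvanishing $h_j\in\RR$ with $g=\sum f_j*h_j$ if and
only if each of these $n+1$ functions belongs to the right ideal generated by the other $n$.
\end{corollary}

\begin{proof}
Necessity is clear, because the $h_j$ are units. Conversely, for each $i=0,\ldots,n$ the
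hypothesis gives a syzygy of $(-g,f_1,\ldots,f_n)$ with $i$-th entry $1$. The syzygies over $\KK$
form a space of dimension at least $n$. Clearing denominators, we find a basis of it consisting
of regular syzygies. The matrix having all these vectors as columns satisfies the hypotheses of
Theorem \ref{main}. Hence there is a syzygy whose entries are units, and we multiply it on the
right by the inverse of its entry of index $0$.
\end{proof}

The rank hypothesis is automatic or unnecessary up to three rows, and needed from four on.

\begin{proposition}
For $N\le3$, Theorem \ref{main} holds with no assumption on the rank. For every $N\ge4$ it fails
on $\Omega=\HH$ for some matrix of rank $N-2$.
\end{proposition}

\begin{proof}
For the first assertion only rank one remains, and then the rows are $A_i=\lambda_iA_1$ with
$\lambda_i\in\KK$. With $x^i$ as above, $A_ix^1=\lambda_i$ is regular and
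$\lambda_i(A_1x^i)=1$. So we can take $h=x^1$.

For $N=4$ take the rows $(0,1)$, $(1,0)$, $(1,q)$, $(1,-q)$. A solution would make
$X=h_1h_2^{-1}$ and $X\pm z$ units. But
\[
\det(X+z)+\det(X-z)-2\det X=2z^2,
\]
and by Borel's theorem on exponential sums a nonconstant polynomial is not a finite sum of
nonvanishing entire functions. For $N>4$ take the direct sum with an identity matrix.
\end{proof}

\section{Pairs of bounded holomorphic functions}

This section contains the complex analysis needed for the bounded case. The letters $C,c$ denote
positive absolute constants. Distances are hyperbolic, and $b_\lambda$ is the Blaschke factor
with zero $\lambda$. We use the standard theory of $H^\infty$, Carleson measures and
interpolation in \cite{Ga}.

Wolff's lemma \cite[Ch.~VIII]{Ga} reads as follows. Let $G$ be smooth on $\overline\DD$, and let
$|G|^2\log\frac1{|z|}$ and $|\partial G|\log\frac1{|z|}$ be densities of Carleson measures of
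norms $B_1$ and $B_2$. Then $\bar\partial v=G$ has a solution, continuous on $\overline\DD$, with
$|v|\le C(\sqrt{B_1}+B_2)$ on $\partial\DD$. Recall also that, for $W$ smooth, bounded and
subharmonic, $\log\frac1{|z|}\,\partial\bar\partial W$ has Carleson norm at most
$C\|W\|_\infty$.

\begin{lemma}\label{division}
Let $A\ge2$, $g\in H^\infty$ and $\|g\|_\infty\le1$. Let $\varphi,W$ be smooth on $\DD$ and
bounded by $A$. Suppose that $\bar\partial\varphi=0$ on $\{|g|<1/A\}$ and that
$|\bar\partial\varphi|^2+|\partial\bar\partial\varphi|\le\partial\bar\partial W$. Then
$|k-\varphi|\le A^C|g|$ for some $k\in H^\infty$.
\end{lemma}

\begin{proof}
By dilation and normal families, we may assume that the data extend past $\overline\DD$. For
$G=\bar\partial\varphi/g$ we have
$|G|^2+|\partial G|\le CA^2\partial\bar\partial(W+|g|^2)$. With $v$ from Wolff's lemma,
$k=\varphi-gv$ is holomorphic and bounded by $A^C$. So $|v|\le A^C$ where $|g|\ge1/A$. On the
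remaining set $v$ is holomorphic, and the maximum principle gives the same bound.
\end{proof}

The next result is a quantitative form of Su\'arez's theorem that corona pairs are dense
\cite{Su}. The stopping time in its proof goes back to Carleson \cite{Ca} and Bourgain
\cite{Bo}.

\begin{proposition}\label{dense}
If $f,g$ are in the unit ball of $H^\infty$ and $0<\eps\le1/2$, there are
$\tilde f,\tilde g\in H^\infty$ within $\eps$ of $f,g$ such that
$|\tilde f|+|\tilde g|\ge\exp(-C\log^4(1/\eps))$.
\end{proposition}

\begin{proof}
For $u\not\equiv0$ in the unit ball of $H^\infty$, with Blaschke product $B_u$, put
\[
m_u(z)=\sum_{u(\lambda)=0}(1-|b_\lambda(z)|^2)-\log\Bigl|\frac{u}{B_u}(z)\Bigr|
=\int\frac{1-|z|^2}{|1-\bar\lambda z|^2}\,d\sigma_u(\lambda),
\]
where $\sigma_u$ is a positive measure on $\overline\DD$. The \emph{norm} of a sequence $(z_k)$
is $\sup_z\sum(1-|b_{z_k}(z)|^2)$. It is comparable to the Carleson norm of
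$\sum(1-|z_k|)\delta_{z_k}$. We use five facts.
\begin{enumerate}
\item[(a)] $m_{uv}=m_u+m_v$, and $m_u$ changes by a bounded factor over a bounded distance.
\item[(b)] $m_u\le-2\log|u|$. If $u$ has no zeroes within distance $t\le1$ of $z$, then
$-\log|u(z)|\le Cm_u(z)\log(e/t)$.
\item[(c)] Some $w$ within distance $1$ of $z$ satisfies $-\log|u(w)|\le Cm_u(z)$.
\item[(d)] The zeroes of $u$ at which $m_u\le N$ form a sequence of norm at most $CN$.
\item[(e)] Given a sequence of norm at most $N$, where $N\ge1$, any function in $H^\infty$ can be
changed by at most $\kappa$ so that its modulus on the sequence is at least $\kappa e^{-CN^2}$.
\end{enumerate}
Facts (a) and (b) hold term by term, and (c) follows by averaging over $w$. For (d), consider in
a dyadic Carleson box the maximal sub-boxes whose top half contains such a zero, and use
$m_u\le N$ at that zero. For (e), split the sequence into at most $CN$ sequences that are
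$1$-separated. Each is interpolating, with constant at most $A=e^{CN}$. On the first one,
interpolate the value $\kappa/(2A)$ where the function has modulus less than $\kappa/(4A)$ and
$0$ elsewhere, and add the result. Continue with the next sequence and $\kappa/(8A)$ in place of
$\kappa$, and so on.

After rescaling and changing $\eps$ by a constant factor, we may assume that
$\|f\|_\infty,\|g\|_\infty\le1/2$, $f\not\equiv0$ and $\eps<1/10$, and we may change $f,g$ by
$2\eps$. Put $L=\log(1/\eps)$.

\emph{Step 1: a contour.} Let $M=C_1L$, with $C_1$ to be chosen, and let $K>1$ be a large
absolute constant. For a dyadic arc $I$, let $Q_I$ be its Carleson box and $z_I$ a point of the
top half of $Q_I$. Color the whole circle white if $m_f(z_I)\le M$, and black otherwise. Every
other arc inherits the color of its parent, except that white turns to black when $m_f(z_I)>KM$,
and black turns to white when $m_f(z_I)\le M$. Give the top half of $Q_I$ the color of $I$. Then
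$m_f\le CKM$ at white points and $m_f\ge cM$ at black points.

Suppose $m_f(z_I)\le M$. The part of $\sigma_f$ outside the closed box over $3I$ contributes at
most $CM$ to $m_f$ on $Q_I$. The remaining part has mass at most $CM|I|$. For $I'\subset I$, its
contribution at $z_{I'}$ is at most $C$ times the Hardy--Littlewood maximal function of its
radial projection, at any point of $I'$. By the weak type inequality, the maximal black subarcs
of $I$ have total length at most $C|I|/K\le|I|/2$.

Hence the subarcs of any dyadic arc $I$ at which the color changes have total length at most
$C|I|$. Let $\Gamma\subset\DD$ be the union of the boundaries of all the boxes at which the color
changes. A maximal $1$-separated subset $(z_k)$ of $\Gamma$ then has norm at most $C$,
independently of $M$.

\emph{Step 2: we find $f_1,g_1$ with $\min(m_{f_1},m_{g_1})\le CL$ everywhere.} By (e), there is
$g_1$ within $\eps$ of $g$ with $|g_1(z_k)|\ge c\eps$. So $m_{g_1}\le CL$ within distance $3$ of
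$\Gamma$. Write $g_1=Bg_2$, where $B$ is the Blaschke product of the zeroes within distance $2$
of $\Gamma$. Then $m_B\le CL$ everywhere by (d), and $|g_2|\ge e^{-CL}$ within distance $1$ of
$\Gamma$ by (b).

Let $\chi$ be the indicator function of the black region, smoothed by an invariant convolution of
radius $1$. Lemma \ref{division}, with $W=-C\sum(1-|b_{z_k}|^2)$, gives $k\in H^\infty$ with
\[
|k-\chi|\le e^{C_0L}|g_2|,
\]
where $C_0$ does not depend on $C_1$. On the black region $|f|\le\eps_1:=e^{-cM}$. Put
$f_1=f+3\eps_1k$, and fix $C_1$ so that $\|f_1-f\|_\infty\le\eps$.

Suppose $m_{g_1}(z)>C_2L$, with $C_2$ large. Then $z$ is at distance more than $3$ from $\Gamma$,
and $m_{g_2}(z)\ge C_2L/2$. On the ball of radius $1$ about $z$, therefore, $\chi$ is constant
and $|k-\chi|\le e^{-cC_2L}$. If $z$ is black, then $|f_1(z)|\ge\eps_1$. If $z$ is white, then by
(c) the ball contains a point where $|f|\ge e^{-CKM}$, and there $|f_1|\ge|f|/2$. In both cases
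$m_{f_1}(z)\le CL$.

\emph{Step 3.} Given $u,v$ in the unit ball, $N\ge1$ and $\kappa\le\eps$, apply (d) and (e) to
make $v$ at least $\kappa_1=\kappa e^{-CN^2}$ in modulus at the zeroes of $u$ within distance $1$
of $\{m_u\le N\}$. The new function $\tilde v$ has modulus at least $\kappa_1/2$ within distance
$c\kappa_1$ of these zeroes. At the other points we use (b), and we obtain
\[
|u|+|\tilde v|\ge(\kappa e^{-N^2})^{CN}\quad\text{on }\{m_u\le N\}.
\]
Let $N=CL$ be the bound of Step 2. Apply this first to $(u,v)=(f_1,g_1)$, with
$\kappa=e^{-CN}$ so small that, by (c), the new function $\tilde g$ satisfies
$m_{\tilde g}\le CN$ on $\{m_{g_1}\le N\}$. This gives $|f_1|+|\tilde g|\ge\eta:=e^{-CN^3}$ on
$\{m_{f_1}\le N\}$. Apply it again to $(u,v)=(\tilde g,f_1)$, with $CN$ in place of $N$ and
$\kappa=\eta/2$. The result is $|\tilde f|+|\tilde g|\ge e^{-CN^4}$ everywhere.
\end{proof}

Put $\Sigma_\rho=\{|\IIm\zeta|<\rho\}$ and $\Sigma=\Sigma_1$. We identify $\DD$ with $\Sigma$ by
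$\zeta=\frac2\pi\log\frac{1+z}{1-z}$, a map that commutes with conjugation. We need Treil's
theorem with an explicit bound and with approximation near the real axis. The use of slits chosen
by Hall's lemma comes from \cite{Tr} (see also \cite{Wi}); here we average over the slits. Hall's
lemma says that the harmonic measure at $0$ of a closed subset of the disc is at least $c$ times
the length of its radial projection (see \cite{MS}).

\begin{proposition}\label{treil}
Let $0<\eta\le\rho\le1/2$, and let $f,g$ be in the unit ball of $H^\infty(\Sigma)$. Suppose that
$\max(|f|,|g|)\ge\eta$ on $\Sigma$ and $|f|\ge\eta$ on $\Sigma_\rho$. Then there is
$r\in H^\infty(\Sigma)$ such that $|r|\le\eta$ on $\Sigma_{\rho/2}$ and
\[
|r|+|f+gr|^{-1}\le\exp\exp\bigl(C\rho^{-1}\log(1/\eta)\bigr)\quad\text{on }\Sigma .
\]
\end{proposition}

\begin{proof}
Put $L=\log(1/\eta)$. In the disc $\Sigma_\rho$ is a convex lens containing $0$. By dilation and
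normal families we may therefore assume that $f,g$ extend past $\overline\DD$. In Steps 1 and 2
we work in the upper half plane, where $\Sigma_\rho$ is a sector about the imaginary axis. We
write $z=x+iy$, $\lambda=s+it$ and $b_\lambda=(z-\lambda)/(z-\bar\lambda)$.

\emph{Step 1: a logarithm of $f$.} Average $\log|f-w|$ against a fixed smooth radial probability
density, rescaled to be supported in $|w|<\eta/2$. The result $U$ is smooth and subharmonic,
satisfies $-CL\le U\le0$, and equals $\log|f|$ where $|f|\ge\eta/2$. By the Riesz decomposition,
\[
U=\RRe\psi_0+\int\log|b_\lambda|\,d\mu(\lambda),
\]
where $\psi_0$ is holomorphic, $\mu$ is a finite positive measure supported in
$\{|f|\le\eta/2\}$, and both terms are bounded by $CL$. In particular
\begin{equation}\label{green}
\int\frac{yt}{|z-\bar\lambda|^2}\,d\mu(\lambda)\le CL .
\end{equation}
So $t\,d\mu$ has Carleson norm at most $CL$, and sets of bounded hyperbolic diameter have
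$\mu$-measure at most $CL$.

Let $\lambda\in\operatorname{supp}\mu$, so that $\lambda\notin\Sigma_\rho$ and
$|g(\lambda)|\ge\eta$. Let $I_\lambda$ be $[s,s+t]$ if $s>0$, and $[s-t,s]$ if $s<0$. For
$\xi\in I_\lambda$, the geodesic ray $\gamma_{\lambda\xi}$ from $\lambda$ to $\xi$ avoids
$\Sigma_\rho$ and lies in $\{|x-\xi|\le y\le t\}$. The harmonic measure at $\lambda$ of
$I_\lambda$ is $1/4$, while that of $\{|g|\le\eta^K\}$ is at most $1/K$. By Hall's lemma, for a
large absolute $K$, the $\xi\in I_\lambda$ whose ray avoids
\[
E=\Sigma_\rho\cup\{|g|<\eta^K\}
\]
form a set of length at least $ct$. Let $\nu_\lambda$ be normalized length on this set.

Let $\theta_{\lambda\xi}$ be the branch of $\arg b_\lambda$ off $\gamma_{\lambda\xi}$ that
vanishes at infinity. It is bounded by $2\pi$. The function
\[
\Theta=\iint(\log|b_\lambda|+i\theta_{\lambda\xi})\,d\nu_\lambda(\xi)\,d\mu(\lambda)
\]
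is holomorphic on $E$, where $|f|\ge\eta$ and $\RRe(\psi_0+\Theta)=\log|f|$. Thus
$\log f=\psi_0+\Theta+i\alpha$ is a holomorphic logarithm of $f$ on $E$, for a locally constant
$\alpha$ with values in $[0,2\pi)$.

\emph{Step 2: there is a holomorphic $\psi$ with $|\RRe\psi|\le CL$ everywhere and
$|\log f-\psi|\le CL$ on $E$.} The bounded harmonic function
$H_{\lambda\xi}=2\arg\frac{z-\xi}{z-\bar\lambda}$ has the same values as $\theta_{\lambda\xi}$ on
$\rr\setminus\{\xi\}$. Both functions are bounded by $C\min(1,t/|z-\xi|)$. If $y\le|z-\xi|/4$,
their difference extends by odd reflection to the Euclidean disc of center $x$ and radius
$|z-\xi|/2$, and we can use the gradient estimate there. Hence, off the ray,
\[
|\theta_{\lambda\xi}(z)-H_{\lambda\xi}(z)|\le C\frac{y}{|z-\xi|}
\min\Bigl(1,\frac t{|z-\xi|}\Bigr).
\]
If $|z-\bar\lambda|\ge4t$, this is at most $Cyt/|z-\bar\lambda|^2$, and \eqref{green} applies.
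Otherwise $y<3t$ and $|x-s|<4t$, and its $\nu_\lambda$-average is at most $C(y/t)\log(4t/y)$. The
$\lambda$ of this second kind with $2^j\le t/y<2^{j+1}$ have $\mu$-measure at most $CL$. Summing
over $j\ge-2$, we get
\begin{equation}\label{thetaH}
|\IIm\Theta-H|\le CL\ \text{ on }E,\qquad\text{where }
H=\iint H_{\lambda\xi}\,d\nu_\lambda\,d\mu .
\end{equation}

Let $\sigma$ be the integral, against $d\nu_\lambda\,d\mu$, of Euclidean arc length on
$\gamma_{\lambda\xi}$. We claim that $\sigma$ has Carleson norm at most $CL$. Consider the box
over an interval $I$. A ray with $t\le|I|$ that meets it starts in the box over $3I$ and has
length at most $Ct$. These rays contribute at most $CL|I|$. A ray with
$2^j|I|<t\le2^{j+1}|I|$, $j\ge0$, meets the box only if $\xi\in3I$. This has
$\nu_\lambda$-probability at most $C2^{-j}$, and confines $\lambda$ to a set of $\mu$-measure at
most $CL$. Such a ray has length at most $C|I|$ in the box. Summing over $j$ proves the claim.

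Cauchy's theorem in the slit half plane gives
$\int_\rr H_{\lambda\xi}h\,dx=\pm2\pi\int_{\gamma_{\lambda\xi}}h\,dz$ for a dense set of
$h\in H^1$. So $|\int_\rr Hh\,dx|\le CL\|h\|_1$. By duality there is $k_0\in H^\infty$ with
$|H-k_0|\le CL$ on $\rr$, and hence in the half plane. As $H$ is real, $|\IIm k_0|\le CL$. By
\eqref{thetaH}, the function $\psi=\psi_0+ik_0$ has the required properties.

\emph{Step 3.} Put $\ell=\log f-\psi$ on $E$. Let $\chi$ be a fixed smooth function equal to $1$
on $|w|\le1/4$ and to $0$ on $|w|\ge1/2$. In the disc, Lemma \ref{division} applies to
\[
\varphi=\chi(g/\eta^K)\,\ell,\qquad W=\eta^{-C}\bigl(|f|^2+|g|^2+(\RRe\psi)^2\bigr),
\]
because $\ell'=f'/f-\psi'$. It gives $k\in H^\infty$, bounded by $\eta^{-C}$, such that
$m=(\ell-k)/g$ is holomorphic and bounded by $\eta^{-C}$ on $E$. (If $g\equiv0$, the proposition
is trivial.) In the strip, put
\[
\tilde m(\zeta)=\frac1\pi\int_\rr m(w)\,e^{-(w-\zeta)^2}\,\frac{\sin T(w-\zeta)}{w-\zeta}\,dw .
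\]
Then $|\tilde m|\le\eta^{-C}Te^T$ on $\Sigma$. For $\zeta\in\Sigma_{\rho/2}$, move the line of
integration to $\IIm w=-3\rho/4$, split the sine into two exponentials, and move the term with
$e^{iT(w-\zeta)}$ to $\IIm w=3\rho/4$. The residue is $m(\zeta)$, so
\[
|\tilde m-m|\le\eta^{-C}\rho^{-1}e^{-T\rho/4}\le\eta/3\quad\text{on }\Sigma_{\rho/2},
\]
if $T=C\rho^{-1}L$ with $C$ large. Let $\Phi=\exp(\psi+k+g\tilde m)$ and $r=(\Phi-f)/g$. On $E$
we have $\Phi=fe^{g(\tilde m-m)}$, so $r$ is holomorphic there and
$|r|\le|\tilde m-m|e^{|\tilde m-m|}$. Off $E$ we have $|g|\ge\eta^K$. Since $f+gr=\Phi$, all the
stated bounds follow.
\end{proof}

\section{Ideals of bounded regular functions}

A determinant can be corrected by multiplying by unipotent matrices, but nontrivial unipotent
matrices are never quaternionic. We will therefore work on the upper half of the strip, with
matrices that are almost quaternionic near $\rr$, and then restore the symmetry. The tool for
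this is the next lemma, modeled on the gluing of sprays in Oka theory \cite{Fo}. We give
$V=M_2(\C)^n$ the maximum of the operator norms, and put
$\Sigma_\rho^+=\{-\rho<\IIm\zeta<1\}$.

\begin{lemma}\label{glue}
There is $c>0$ with the following property. Let $0<\rho\le1/2$, and let
$E:\Sigma_\rho\times\{\tau\in V:\|\tau\|<\eps\}\to V$ be holomorphic, with $\|E\|\le c\rho\eps$.
Then there is a holomorphic $\tau:\Sigma_\rho^+\to V$, with $\|\tau\|\le\eps/2$, such that
$\tau(\zeta)+E(\zeta,\tau(\zeta))$ is quaternionic on $\Sigma_\rho$.
\end{lemma}

\begin{proof}
For $\phi$ bounded and holomorphic on $\Sigma_\rho$ and $\zeta\in\Sigma_\rho^+$, put
\[
\mathcal C\phi(\zeta)=\frac1{2\pi i}\int\phi(w)\frac{e^{-(w-\zeta)^2}}{w-\zeta}\,dw,
\]
where the integral is over a horizontal line of $\Sigma_\rho$ below $\zeta$. Cauchy's formula
gives $\phi=\mathcal C\phi+(\mathcal C(\phi^\sharp))^\sharp$ on $\Sigma_\rho$. We have
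$\|\mathcal C\phi\|_\infty\le C\rho^{-1}\|\phi\|_\infty$: use the line $\IIm w=-\rho/2$ when
$\IIm\zeta\ge0$, and Cauchy's formula when $\IIm\zeta<0$.

Write $E_\tau=E(\cdot,\tau(\cdot))$. For small $c$, the Cauchy estimates in $\tau$ show that
$\tau\mapsto\mathcal C(E_\tau^\sharp-E_\tau)$ is a contraction of the closed ball of radius
$\eps/2$ in $H^\infty(\Sigma_\rho^+,V)$. At its fixed point, $\phi=E_\tau^\sharp-E_\tau$
satisfies $\phi^\sharp=-\phi$, whence $\phi=\tau-\tau^\sharp$. This says that $\tau+E_\tau$ is
fixed by $\sharp$.
\end{proof}

A holomorphic matrix on $\Sigma_\rho^+$ that is quaternionic on $\Sigma_\rho$ extends by
reflection to a quaternionic matrix on $\Sigma$. Bounds for the matrix and for its inverse are
preserved.

\begin{theorem}\label{bounded}
Let $0<\delta\le1/2$, and let $f_1,\ldots,f_n$ be regular on the unit ball $\BB$, with
$\delta^2\le\sum|f_j|^2\le1$. Then \eqref{bezout} has a regular solution such that
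\[
K^{-1}\le|h_j(q)|\le K\qquad(q\in\BB,\ j=1,\ldots,n),
\]
where $K=\exp\exp(\delta^{-C})$ and $C$ depends only on $n$.
\end{theorem}

\begin{proof}
In this proof constants may depend on $n$. Call a quantity \emph{tame} if it is bounded by
$\exp(\delta^{-C})$. Call finitely many tame functions in $H^\infty(\Sigma)$ \emph{coprime} if
the reciprocal of the sum of their moduli is tame. By the corona theorem with its polynomial
bounds \cite[Ch.~VIII]{Ga}, this means that they generate $1$ with tame coefficients.
\emph{Small} means bounded by the reciprocal of a sufficiently large tame number, determined by
the previous choices. By Proposition \ref{dense}, any two tame functions become coprime after a
small perturbation.

Let $F_j=M_{f_j}$, transferred to $\Sigma$. By the quaternionic corona theorem in the form of
\cite[Theorem 1.1]{LLZ}, there are quaternionic $X_j$, bounded by $\delta^{-C}$, with
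$\sum F_jX_j=1$. Let $e_1,e_2$ be the standard basis of $\C^2$, write $\wedge$ for the
determinant of two columns, and put
\[
S=\sum F_j,\qquad d=\det S,\qquad p_j=Se_1\wedge F_je_1,\qquad \pi_j=Se_2\wedge F_je_2 .
\]
When the $F_j$ are quaternionic, $\hat d=d$ and $\pi_j=\hat p_j$.

A \emph{modification} replaces each $F_j$ by $F_jU_j$, with $U_j$ holomorphic and uniformly close
to $1$, and each $X_j$ by $U_j^{-1}X_j$. Note that
\begin{equation}\label{shift}
U_j=1+X_jZ\quad\text{changes $S$ into $S+Z$.}
\end{equation}

\emph{Step 1: after a quaternionic modification, $|d|\ge\delta^C$ on $\Sigma_\rho$ for some
$\rho\ge\delta^C$.} We perturb on alternating intervals, in the spirit of Donaldson's
transversality argument \cite{Do}. Let $(P,Q)$ be the first row of $S$, and let $\eta$ be a high
power of $\delta$. For $k\in\mathbb Z$ the curve $P([8k,8k+8])$ has length at most $C$, so its
$2\eta$-neighborhood has area at most $C\eta$. Hence there is $t_k\in\C$, with
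$|t_k|\le C\sqrt\eta$, such that $|P+t_k|\ge2\eta$ on $[8k,8k+8]$.

Let $\sigma_1$ be the convolution of the corresponding step function with
$\sqrt{T/\pi}\,e^{-T\zeta^2}$, where $e^T=\eta^{-1/4}$. Then $|\sigma_1|\le C\eta^{1/4}$ on
$\Sigma$. On $[8k+2,8k+6]$ we have $|\sigma_1-t_k|\le C\sqrt\eta\,e^{-4T}\le\eta$, and so
$|P+\sigma_1|\ge\eta$. Construct $\sigma_2$ for $Q$ in the same way, with the intervals shifted
by $4$. Use \eqref{shift} with the quaternionic $Z$ whose first row is $(\sigma_1,\sigma_2)$.
The new $d$ is at least $\eta^2$ on $\rr$. Hence $|d|\ge\eta^2/2$ on $\Sigma_\rho$, with
$\rho=c\eta^2$.

\emph{Step 2: a small modification, not necessarily quaternionic, makes both
$(d,p_1,\ldots,p_n)$ and $(d,\pi_1,\ldots,\pi_n)$ coprime.} It is enough to treat the first
tuple. The second is then treated by exchanging the roles of the columns, with a modification so
small that the first remains coprime.

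By \eqref{shift} and Proposition \ref{dense}, we first make the two entries of $s=Se_1$ coprime.
Choose a tame column $w$ with $s\wedge w=1$. Put $q_j=s\wedge F_je_2$ and
$X_jw=\alpha_je_1+\beta_je_2$. Then
\[
\sum(\alpha_jp_j+\beta_jq_j)=s\wedge w=1 .
\]
By Proposition \ref{dense}, there are small $\eps_1,\eps_2\in H^\infty$ such that $d'=d+\eps_1$
and $\sum\beta_jp_j+\eps_2$ are coprime. Apply \eqref{shift} with the matrix $Z$ whose columns
are $0$ and $\eps_1w$, and mark the new quantities with primes. The first columns, and hence $s$
and the $p_j$, do not change. The determinant becomes $d'$, and $q_j'-q_j$ is small. So the
quadratic equation
\[
\kappa\sum(\alpha_jp_j+\beta_jq_j')+\kappa^2\sum\alpha_jq_j'=\eps_2
\]
has a small solution $\kappa\in H^\infty$. It gives
\[
\sum(\beta_j+\kappa\alpha_j)(p_j+\kappa q_j')=\sum\beta_jp_j+\eps_2 .
\]
Thus $d'$ and the functions $p_j+\kappa q_j'$ are coprime.

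Now multiply every $F_j'$ on the right by
$\bigl(\begin{smallmatrix}1&0\\\kappa&1\end{smallmatrix}\bigr)$. The determinant remains $d'$.
We have $S'e_2=as+d'w$ with $a=S'e_2\wedge w$, so the new $p_j$ is
\[
(s+\kappa S'e_2)\wedge F_j'(e_1+\kappa e_2)
=(1+\kappa a)(p_j+\kappa q_j')+\text{a tame multiple of }d' .
\]
Since $\kappa a$ is small, this completes the step.

\emph{Step 3: the modification can be made quaternionic.} Let $F_j,d$ denote the data obtained in
Step 1. Let $U_j$ be the total modification of Step 2, and $d'$ the resulting determinant. For
$\tau\in V$ with $\|\tau\|<\eps_0$, write
\[
U_j+d'\tau_j=1+d(\tau_j+E_j),\qquad E_j=\frac{U_j-1+(d'-d)\tau_j}{d}\quad\text{on }\Sigma_\rho .
\]
Replacing $U_j$ by $U_j+d'\tau_j$ multiplies $d'$ by $1+O(\eps_0)$, and changes the $p_j$ and
$\pi_j$ by bounded multiples of $d'$. Fix a sufficiently small constant $\eps_0$. If $U_j-1$ is
small enough, Lemma \ref{glue} applies. As $\hat d=d$, it gives $\tau$ such that the matrices
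$U_j+d'\tau_j$ extend from $\Sigma_\rho^+$ to a quaternionic modification on $\Sigma$.

Perform this modification, and return to the notation $F_j,d,p_j$. The two lower bounds of Step 2
persist on $\Sigma_\rho^+$ up to a constant factor. Since $\hat d=d$ and $\pi_j=\hat p_j$, the
tuple $(d,p_1,\ldots,p_n)$ is coprime on all of $\Sigma$. We still have $|d|\ge\delta^C$ on
$\Sigma_\rho$.

\emph{Step 4: removing the zeroes of $d$.} Write $b_0d+\sum b_jp_j=1$ with tame coefficients.
Put $g=1-b_0d$, $\gamma=g\hat g$ and $a_j=\hat gb_j$. Then $\hat\gamma=\gamma=\sum a_jp_j$, and
$d,\gamma^2$ are coprime because $\gamma-1$ is a tame multiple of $d$.

For $\tau\in V$, let $d^\tau,p_j^\tau$ be the quantities associated with the matrices
$F_j(1+\gamma d\tau_j)$. Expanding the determinants, we find
\[
d^\tau=du,\qquad \sum a_jp_j^\tau=\gamma v,
\]
where $u,v$ are polynomials in $\tau$ of degree at most two, with tame coefficients and constant
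term $1$. Choose $\eps$, with $1/\eps$ tame, such that $|u-1|$, $|v-1|$ and
$\|\gamma d\tau_j\|$ are at most $1/2$ for $\|\tau\|<\eps$.

Apply Proposition \ref{treil} to $d$ and $\gamma^2$, both divided by the same tame constant. We
obtain $r$, as small as we need on $\Sigma_{\rho/2}$, such that $r$ and $(d+\gamma^2r)^{-1}$ are
bounded by $\exp\exp(\delta^{-C})$. Here we use that $\rho^{-1}$ and the logarithm of a tame
number are at most $\delta^{-C}$. With
$N=\bigl(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\bigr)$, define
\[
H_j=(1+\gamma d\tau_j)\Bigl(1+\frac{a_j\gamma ru}{v}N\Bigr).
\]
The second factor adds a multiple of the first column to the second. Therefore
\begin{equation}\label{det}
\det\sum F_jH_j=d^\tau+\frac{\gamma ru}{v}\sum a_jp_j^\tau=u\,(d+\gamma^2r).
\end{equation}
On $\Sigma_{\rho/2}$ we have
\[
H_j=1+\gamma d(\tau_j+E_j),\qquad E_j=\frac{a_jru}{dv}(1+\gamma d\tau_j)N .
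\]
Since $r$ is small there, Lemma \ref{glue} applies with $\rho/2$ in place of $\rho$. As
$\gamma d$ equals its hat, we obtain $\tau(\zeta)$ for which the $H_j$ extend from
$\Sigma_{\rho/2}^+$ to quaternionic matrices on $\Sigma$.

By \eqref{det}, the relation $N^2=0$ and reflection, the matrices $H_j^{\pm1}$ and
$(\sum F_kH_k)^{\pm1}$ are bounded by $\exp\exp(\delta^{-C})$ on $\Sigma$. Finally,
$F_j=M_{f_j}V_j$, where $V_j$ is the product of the quaternionic modifications of Steps 1 and 3.
The matrices $V_jH_j(\sum F_kH_k)^{-1}$ represent a solution of \eqref{bezout}, and \eqref{row}
gives the stated bounds.
\end{proof}

\section{Size of the solutions}

Ordinary corona solutions are bounded by a power of $1/\delta$. We end by showing that invertible
ones can be doubly exponentially large. We use Beurling's estimate \cite{Be}. Let $\phi$ be
holomorphic in $\DD$, let $M(r)=\max_{|z|=r}|\phi|$, and let $0<r<R<1$. If
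$\min_{|z|=t}|\phi|\le A<M(r)$ for all $t$ in a closed set $E\subseteq[r,R]$, then
\begin{equation}\label{beurling}
\log\frac{M(R)}A\ge c\,\exp\Bigl(\frac12\int_E\frac{dt}t\Bigr)\log\frac{M(r)}A .
\end{equation}

\begin{theorem}\label{lower}
For $n\ge2$ and all sufficiently small $\delta$, there are polynomials $f_j$ with
$\delta^2\le\sum|f_j|^2\le1$ on $\BB$ such that every solution of \eqref{bezout} with
$K^{-1}\le|h_j|\le K$ has $K\ge\exp\exp(\delta^{-1/13})$.
\end{theorem}

\begin{proof}
Let $\delta=\eps^2/8$, $f_1=q^2/2$, $f_2=(q-\eps)/2$, and $f_j=0$ for $j>2$. These satisfy the
required inequalities. For $j=1,2$ write $\det M_{h_j}=4e^{2\phi_j}$, with $\phi_j$ holomorphic
in $\DD$ and real on $(-1,1)$, and put $\phi_3=\phi_1-\phi_2$. The real parts of these functions
are bounded by $2\log 2K$. So $|\phi_j|\le C\log2K$ on $|z|\le1/2$.

On the real axis the $*$-product is the pointwise product. Hence $x^2e^{\phi_1(x)}$,
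$|x-\eps|e^{\phi_2(x)}$ and $1$ are the sides of a possibly degenerate triangle, and the two
longest differ by a factor at most $2$. With $(m_1,m_2,m_3)=(2,1,1)$, it follows that every
$x\in[2\eps,1/2]$ satisfies
\begin{equation}\label{follow}
|\phi_j(x)+m_j\log x|\le2
\end{equation}
for some $j$. Put $L=\log(1/(4\eps))$. For one value of $j$, the closed set $E$ on which
\eqref{follow} holds has logarithmic measure at least $L/3$. Let $\phi=\phi_j$, so that
$|\phi|\le3L$ on $E$.

Let $x_1=\min E$, and let $x_2\in E$ be such that $E\cap[x_1,x_2]$ has logarithmic measure $5$.
Then $|\phi(x_1)-\phi(x_2)|\ge1$ by \eqref{follow}. Let $r$ be such that $E\cap[x_2,r]$ has
logarithmic measure $2\log L$. As $r\ge L^2x_2$, the Schwarz lemma gives
$M(r)\ge L^2/4\ge3eL$. Now \eqref{beurling}, with $A=3L$ and $R=1/2$, yields
\[
\log\frac{C\log2K}{3L}\ge c\exp\Bigl(\frac L6-\frac52-\log L\Bigr)
\ge\frac{c\,\delta^{-1/12}}{\log(1/\delta)} .
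\]
For small $\delta$ this gives $\log\log K\ge\delta^{-1/13}$.
\end{proof}

\end{document}
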